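\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathbf g}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Rapidly Rotating Stars with Large Entropy Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct steady solutions of the Euler--Poisson equations with pressure $p=Ke^s\rho^\gamma$, angular velocity $\sqrt\ka\,\omega(r,z)$, and prescribed entropy on the equatorial plane. Jang, Strauss and Wu obtained such stars for slow rotation and nearly constant entropy, with $\frac65<\gamma<2$ and $\gamma\neq\frac43$. We remove both smallness assumptions. For every $\gamma>1$, each non-rotating star lies on a global continuum of rotating stars, whatever its entropy profile. For $\gamma>\frac43$ the mass can be prescribed arbitrarily. Under mild conditions on $\omega$, that continuum goes on until the inward component of the effective gravity is, somewhere in the star, an arbitrarily small fraction of the true gravity. We also obtain families of fixed mass for $\frac65<\gamma\le\frac43$. The proof takes the gravitational potential as the unknown, which leads to a compact map with no loss of derivatives.
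\end{abstract}

\section{Introduction}

\subsection{Baroclinic Stars}
The equilibrium of a rotating, self-gravitating gas is an old free boundary problem. Its theory is well developed when the pressure depends on the density alone. Slowly rotating solutions are found by perturbing spherical ones \cite{Li,He,SW17,JM}, and faster ones by minimizing an energy \cite{AB} or by global continuation \cite{SW19}. Such a star must rotate on cylinders. If the angular velocity depends on the height $z$, the surfaces of constant pressure and of constant density cross, and the entropy becomes a further unknown. The star is then called \emph{baroclinic}.

Jang, Strauss and Wu \cite{JSW} proved the first existence theorem for baroclinic stars. Their solutions are close to an isentropic Lane--Emden star. Their scheme loses a derivative, and they use the smallness of $\nabla s$ to close the estimates. In this paper we show that the loss can be avoided, and we construct stars for which neither the entropy variation nor the rotation is required to be small.

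\subsection{The Model and the Results}
The steady Euler--Poisson equations for an ideal gas are
\begin{gather*}
\nabla\cdot(\rho\mathbf v)=0,\qquad \nabla\cdot(\rho\mathbf v\otimes\mathbf v)+\nabla p=\rho\nabla U,\qquad \mathbf v\cdot\nabla s=0,\\
U=\N\rho:=\frac1{|\cdot|}*\rho,\qquad p=Ke^s\rho^\gamma ,\quad \gamma>1.
\end{gather*}
Adding a constant to $s$, we take $K=(\gamma-1)/\gamma$. We call a function \emph{symmetric} if it is axisymmetric and even in $z$. Throughout the paper we fix
\begin{itemize}
\item a symmetric angular velocity profile $\omega$ with $w:=\omega^2\in C^2(\R^3)$;
\item an even floor entropy profile $s_0\in C^1(\R)$.
\end{itemize}
For symmetric $\rho,s$ and $\mathbf v=\sqrt\ka\,\omega(r,z)(-x_2,x_1,0)$, $\ka\ge0$, the system reduces to
\begin{equation}\label{EP}
\nabla p=\rho\,\g,\qquad \g:=\nabla U+\ka w\,r\mathbf e_r .
\end{equation}
The field $\g$ is the \emph{effective gravity}. Following \cite{JSW}, we prescribe the floor entropy $s(r,0)=s_0(r)$ and use the variables
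\[
S=e^{s/\gamma},\qquad V=(S\rho)^{\gamma-1},\qquad q=\frac1{\gamma-1}.
\]

A \emph{regular star} is a symmetric solution of \eqref{EP} with the following properties. The set $\{\rho>0\}$ is nonempty, bounded and open, with $C^1$ boundary and closure $D$. Moreover $s\in C^1(D)$, $V\in C^2(D)$, $V=0$ on $\partial D$, and
\[
\inf_{x\in D\setminus\{0\}}|\g(x)|/|x|>0 .
\]
Thus the pressure has no interior critical point other than the center, and $\partial D$ is a physical vacuum boundary. We write $a=V(0)$, so that the central pressure is $Ka^{q+1}$.

We shall see that a regular star with given floor entropy is determined by $(U,a,\ka)\in C^2(\R^3)\times\R^2$. Connectedness and continuity refer to this norm topology, in which convergence implies uniform convergence of $\rho$. We shall also see that the regular stars with $\ka=0$ are radial. They are parametrized by $a$ in an open set $\A\subset(0,\infty)$. We denote their potentials by $U^a$ and their masses by $\M(a)$. The function $\M$ is differentiable.

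\begin{theorem}\label{thm:global}
Impose any one of the following constraints.
\begin{itemize}
\item[(C0)] $\gamma>1$, and $a$ equals a given $a^0\in\A$.
\item[(C1)] $\gamma>\frac43$, $s_0$ is bounded, and the mass equals a given $M>0$.
\item[(C2)] $\gamma=\frac43$, $s_0$ has a finite limit $s_\infty$ at infinity, and the mass equals a given $M$ strictly between $M_ce^{3s_0(0)/2}$ and $M_ce^{3s_\infty/2}$. Here $M_c$ is the common mass of the Lane--Emden stars with $s=0$.
\item[(C3)] $\frac65<\gamma<\frac43$, $s_0$ is bounded, and the mass equals a given $M\in(0,M_*)$. Here $M_*>0$ depends on $\gamma$ and $s_0$, and $M_*=\infty$ if the oscillation of $s_0$ is below a positive constant depending only on $\gamma$.
\end{itemize}
Then there is a connected set $\K$ of regular stars with floor entropy $s_0$ that satisfy the constraint. It contains a non-rotating star, and a star for every sufficiently small $\ka>0$. Furthermore, at least one of the following holds:
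\begin{equation}\label{alt}
\sup_{\K}\,\big(\ka+\max\rho+\operatorname{diam}D\big)=\infty,
\qquad\qquad
\inf_{\K}\ \inf_{x\in D\setminus\{0\}}\frac{|\g(x)|}{|x|}=0 .
\end{equation}
\end{theorem}

For $\gamma>\frac43$ we can say how far $\K$ goes without any alternative. Define
\[
F(\xi)=\max_{|y|=\xi}|\nabla U(y)|,\qquad
\Gamma=\inf_{x\in D\setminus\{0\}}\frac{-\hat x\cdot\g(x)}{F(|x|)},\qquad \hat x=\frac x{|x|}.
\]
The dimensionless number $\Gamma\le1$ compares the inward component of the effective gravity with the true gravity at the same distance from the center. Every non-rotating star has $\Gamma=1$, whatever its size, mass and entropy.

\begin{theorem}\label{thm:Gamma}
Assume (C1). Suppose that $w$ lies between two positive constants and that $r\partial_zw$ is bounded. Then $\Gamma$ takes every value in $(0,1]$ on $\K$.
\end{theorem}

The hypothesis holds, for example, for any positive $w$ that is constant outside a ball. Our last result is local uniqueness near any non-rotating star.

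\begin{theorem}\label{thm:local}
Let $\gamma>1$, $a^0\in\A$, and let $s_1\in C^1(\R)$ be even. Impose either the constraint $a=a^0$ or, provided $\M'(a^0)\ne0$, the constraint that the mass be $\M(a^0)$. There are $\ep,\ep_1>0$ such that for $\ka\ge0$ and $\ka+|\mu|<\ep_1$, exactly one regular star with floor entropy $s_0+\mu s_1$ satisfies the constraint and $\|U-U^{a^0}\|_{C^2}+|a-a^0|<\ep$. It depends continuously on $(\ka,\mu)$.
\end{theorem}

\subsection{Earlier Work}
The closest result is Theorem 1 of \cite{JSW}. It treats the case $s_0\equiv0$, $\frac65<\gamma<2$, $\gamma\ne\frac43$ of Theorem \ref{thm:local}, with $s_1\in C^{1,\beta}$ and $\omega\in C^{2,\beta}$. In that case $\M(a)$ is a multiple of $a^{(3-q)/2}$, so $\M'\neq0$. Remark \ref{rem:holder} gives the corresponding H\"older regularity. To our knowledge, no later work constructs baroclinic stars away from the Lane--Emden solutions. The earlier papers \cite{Wu,Yu} prescribe the entropy in advance and do not solve the full system, as explained in \cite[Section 1.3]{JSW}. The recent paper \cite{LWZ} allows large entropy variation, but concerns non-rotating stars.

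Theorem \ref{thm:global} is a baroclinic counterpart of the theorem of Strauss and Wu \cite{SW19}, who treat $p=p(\rho)$ and a decaying $\omega(r)$. From them we take the plan of continuing with a mass constraint, and of using moving planes \cite{GNN} to control a return to $\ka=0$. Fixing the central value instead of the mass follows \cite{JM}. Our treatment of the nonradial modes rests on a comparison with the radial derivative of the potential, which goes back to \cite{Li,He} and is also used in \cite{SW17,JM,JSW}.

Our characteristic coordinates are adapted from \cite{JSW}, but we generate them from $U$ rather than from $V$. The idea of alternating an integration along characteristics with the solution of Poisson's equation appears in the numerical work of Roxburgh \cite{Ro}. What we add is the compactness of the resulting map, the computation of its index at an arbitrary non-rotating star, and the a priori estimates of Section \ref{sec:global}.

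\subsection{Meaning of the Alternatives}
Regular stars cannot be expected for all $\ka$. At the center $\nabla\cdot\g<0$, that is,
\[
\ka w(0)<2\pi\rho(0).
\]
So if $\omega(0)\neq0$, then $\ka$ is bounded under (C0), and in every case it may be dropped from \eqref{alt}. The second alternative in \eqref{alt} says that the effective gravity degenerates, as happens when the equator reaches the Keplerian speed. We do not locate the point of degeneration, and we do not claim that $\K$ is a curve. Case (C2) shows that variable entropy removes the obstruction to fixing the mass at $\gamma=\frac43$.

Below, $c$ and $C$ denote positive constants that may change from line to line. We write $\xi=|x|$, $m(\xi)=\int_{B_\xi}\rho\,dx$ and $\nu=\min(q,1)$.

\section{Reformulation}

\subsection{The Potential as the Unknown}
We identify a symmetric function with its restriction to a meridian plane. The coordinates there are $(r,z)\in\R^2$, and the function is even in both. Equation \eqref{EP} becomes
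\begin{equation}\label{SV}
S\nabla V=\g=(g^r,g^z),\qquad \rho=V^q/S .
\end{equation}
Put $Y=(g^z,-g^r)$ and $b=r\partial_zw$. The planar divergence of $Y$ is $-\ka b$. Equation \eqref{SV} and its curl give
\begin{equation}\label{transport}
Y\cdot\nabla V=0,\qquad Y\cdot\nabla\log S=-\ka b .
\end{equation}
The field $Y$ depends only on $U$ and $\ka$. So, given $U$, we can integrate \eqref{SV} along the equator and then extend $V$ and $S$ by \eqref{transport}.

Let $X$ be the Banach space of symmetric $U\in C^2(\R^3)$ that tend to zero at infinity together with their first two derivatives. For $P=(U,a,\ka,\mu)\in X\times(0,\infty)\times\R^2$, define $\g$ by \eqref{EP} and set
\begin{equation}\label{v}
\Sigma=e^{(s_0+\mu s_1)/\gamma},\qquad v(\tau)=a+\int_0^\tau\frac{g^r(r,0)}{\Sigma(r)}\,dr .
\end{equation}
The parameter $\mu$ is needed only for Theorem \ref{thm:local}. Let $\phi(t,\tau)$ solve $\phi_t=Y(\phi)$, $\phi(0,\tau)=(\tau,0)$, and call this orbit $C_\tau$. Let $\OO$ be the set of $P$ for which there is $R>0$ such that
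\begin{itemize}
\item[(A1)] $\partial_rg^r(0)<0$, $\partial_zg^z(0)<0$, and $g^r(\tau,0)<0$ for $0<\tau\le R$;
\item[(A2)] for $0<\tau\le R$, the point $\phi(t,\tau)$ reaches the positive $z$-axis at a finite time $T(\tau)$, and lies in the open first quadrant for $0<t<T(\tau)$;
\item[(A3)] $v(R)=0$.
\end{itemize}
We shall show that each $C_\tau$ is a closed curve. Let $D_\tau$ denote the closed region it bounds, and also the corresponding solid of revolution. At the point $\phi(t,\tau)$ we define
\begin{equation}\label{def}
h=-\ka\int_0^tb(\phi(t',\tau))\,dt',\qquad V=v(\tau),\qquad S=\Sigma(\tau)e^h ,
\end{equation}
with $\tau=h=0$ at the origin. Finally, let $\rho[P]=V^q/S$ on $D=D_R$ and $\rho[P]=0$ elsewhere.

The density $\rho[P]$ turns out to be H\"older continuous when $U$ is merely $C^2$. Hence $\N\rho[P]$ is smoother than $U$. This is the source of compactness.

\subsection{Non-rotating Solutions}\label{sec:radial}
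For $\ka=\mu=0$, a radial star satisfies
\begin{equation}\label{ODE}
v(\xi)=a-\int_0^\xi\frac{m(t)}{t^2\Sigma(t)}\,dt,\qquad m(\xi)=4\pi\int_0^\xi\frac{t^2v_+^q}{\Sigma}\,dt .
\end{equation}
For each $a>0$ there is a unique solution on $[0,\infty)$. Indeed, Picard iteration applies while $v>0$, the function $v$ is strictly decreasing, and $m$ is constant beyond a zero of $v$. Let $\A$ be the set of $a$ for which $v$ has a zero. For $a\in\A$ put $U^a=\N(v_+^q/\Sigma)$ and $\M(a)=m(\infty)$. Then $(U^a,a,0,0)\in\OO$, the orbits are circles, and $\rho[U^a,a,0,0]=v_+^q/\Sigma$.

By uniqueness and the Arzel\`a--Ascoli theorem, $v$ depends continuously on $a$, locally uniformly in $\xi$. It also depends continuously on $\Sigma$, under pointwise convergence on $(0,\infty)$ with uniform positive upper and lower bounds. Since $v$ changes sign at its zero, the zero persists and the mass is continuous under such perturbations. In particular $\A$ is open. The densities are locally bounded in $C^{0,\nu}$, so $a\mapsto U^a\in X$ is continuous by the Schauder estimates.

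\subsection{The Fixed Point Problem}
To treat all constraints together, let $Q(P)$ denote either $a$ or $\int\rho[P]\,dx$, and let $Q_0$ be its prescribed value. Put $\Q(a)=Q(U^a,a,0,0)$, which is $a$ or $\M(a)$. Define
\[
\F(P)=\big(\N\rho[P],\ a-Q(P)+Q_0\big)\in X\times\R,\qquad P\in\OO .
\]
We call $P$ a fixed point if $\F(P)=(U,a)$. Let $\Z$ be the set of fixed points with $\ka\ge0$ and $\mu=0$.

\begin{theorem}\label{thm:fixed}
Assume one of (C0)--(C3).
\begin{itemize}
\item[(i)] $\Z$ has a noncompact connected component $\K$ that contains points with $\ka=0$ and points with $\ka>0$.
\item[(ii)] Let $\Lambda>0$. Every sequence in $\Z$ that satisfies
\begin{equation}\label{bounds}
\ka\le\Lambda,\qquad\rho\le\Lambda,\qquad D\subset B_\Lambda,\qquad |\g(x)|\ge|x|/\Lambda\ \text{ on }D
\end{equation}
has a subsequence that converges in $\Z$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:global}]
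By Lemma \ref{lem:equiv} below, $\Z$ is the set of regular stars that satisfy the constraint. The values of $\ka$ on $\K$ form a nontrivial interval containing $0$. If both alternatives in \eqref{alt} failed, then \eqref{bounds} would hold on $\K$ with a single $\Lambda$. As $\K$ is closed in $\Z$, it would be compact by (ii). This contradicts (i).
\end{proof}

\subsection{Plan of the Paper}
Section \ref{sec:map} shows that $\F$ is continuous and locally compact. Section \ref{sec:index} finds all fixed points with $\ka=0$, computes their index, and proves Theorem \ref{thm:local}. Section \ref{sec:global} proves Theorems \ref{thm:fixed} and \ref{thm:Gamma}.

\section{Construction of the Density}\label{sec:map}

\subsection{Isobaric Coordinates}

\begin{lemma}\label{lem:map}
The set $\OO$ is open. For each point of $\OO$ there are a neighborhood and a number $L$ such that, for all $P$ in the neighborhood, $R<L$ and the following hold with uniform constants.
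\begin{itemize}
\item[(i)] The orbits $C_\tau$, $0<\tau\le L$, are disjoint closed curves, symmetric about both axes. They fill $D_L\setminus\{0\}$.
\item[(ii)] $\tau$ and $h$ are symmetric $C^1$ functions on $D_L\setminus\{0\}$, and
\begin{gather}
\nabla\tau=\frac{e^{-h}\,\g}{g^r(\tau,0)},\label{gradtau}\\
c|x|\le\tau\le C|x|,\qquad|\nabla\tau|\le C,\qquad|\nabla h|\le C|\ka||x| .\label{tauh}
\end{gather}
\item[(iii)] $S\in C^1(D_L)$, $V\in C^2(D_L)$, and $S\nabla V=\g$.
\item[(iv)] $\rho[P]$ is supported in a fixed ball, is bounded in $C^{0,\nu}(\R^3)$, and depends continuously on $P$ in the uniform norm.
\end{itemize}
Consequently $\F$ is continuous and locally compact on $\OO$.
\end{lemma}

\begin{proof}
On each axis $Y$ is perpendicular to that axis. So a nonconstant orbit can only meet the axes transversally.

To handle the origin, let $\psi=\phi/\tau$. Then $\psi(0,\tau)=(1,0)$ and
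\[
\psi_t=Y^\tau(\psi),\qquad Y^\tau(y)=\int_0^1\nabla Y(\lambda\tau y)\,y\,d\lambda .
\]
The field $Y^\tau$ depends continuously in $C^1_{loc}$ on $(P,\tau)$, including at $\tau=0$. By (A1), $Y^0$ is a linear field with elliptical orbits. So at a point of $\OO$, for every $\tau$ in the compact interval $[0,R]$, the orbit $\psi(\cdot,\tau)$ crosses the first quadrant and meets both axes transversally. By continuous dependence, (A1) and (A2) persist for nearby $P$ with some larger $L$ in place of $R$. Moreover $T$ and $\psi$ are continuous up to $\tau=0$, jointly with $P$. As $v'(R)<0$, the zero $R$ persists and is continuous in $P$. Thus $\OO$ is open, and on a small neighborhood
\[
T\le C,\qquad c\tau\le|\phi|\le C\tau,\qquad c\tau\le-g^r(\tau,0)\le C\tau .
\]

(i) Reflection in either axis maps orbits to orbits and reverses time. So $C_\tau$ is a symmetric closed curve of period $4T(\tau)$ that winds once around the origin. It meets the positive $r$-axis only at $(\tau,0)$. The curves are therefore distinct, hence disjoint, and they lie in $D_L$. An interior point $x\ne0$ of $D_L$ has winding number $1$ for $C_L$, and $0$ for $C_\tau$ with $\tau$ small. So it lies on some $C_\tau$.

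(ii) Since $b$ is odd in both $r$ and $z$, we have $h(-t,\tau)=h(t,\tau)=h(2T-t,\tau)$. So $h$ is a well-defined symmetric function, and it vanishes on the $r$-axis. Liouville's formula gives
\[
\g\cdot\phi_\tau=\det(\phi_t,\phi_\tau)=g^r(\tau,0)e^h\ne0 .
\]
Hence $(t,\tau)$ are local $C^1$ coordinates. Together with $\g\cdot\phi_t=0$, this proves \eqref{gradtau}. For bounded $t$ we have $|\phi_t|\le C\tau$, and $|\phi_\tau|\le C$ by the variational equation. Thus $|\nabla\tau|\le C$ and $|\nabla t|\le C/\tau$. Since $\partial_zw(0)=0$, we have $|b|\le C|x|^2$ and $|\nabla b|\le C|x|$. So $|h_t|\le C|\ka|\tau^2$ and $|h_\tau|\le C|\ka|\tau$, and \eqref{tauh} follows.

(iii) Since $\Sigma'(0)=0$, \eqref{tauh} shows that $\nabla S\to0$ at the origin. Thus $S\in C^1$. By \eqref{v} and \eqref{gradtau}, $\nabla V=v'(\tau)\nabla\tau=\g/S$, which is $C^1$.

(iv) The function $\rho^{1/q}=V_+S^{-1/q}$ is uniformly Lipschitz on $\R^3$, which gives the H\"older bound. Let $P_n\to P$ and $x_n\to x\ne0$, with $x$ in the interior of $D_L$. Every limit point of the coordinates $(t_n,\tau_n)$ of $x_n$ is a pair of coordinates of $x$. Hence $\tau_n,h_n,V_n,S_n$ converge locally uniformly in the interior of $D_L$; at the origin we use \eqref{tauh}. The supports of $\rho[P_n]$ eventually lie in a compact subset of that interior, so $\rho[P_n]\to\rho[P]$ uniformly.

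By interpolation $P\mapsto\rho[P]$ is continuous into $C^{0,\beta}$ for $0<\beta<\nu$. On symmetric functions supported in a fixed ball, $\N$ is a compact operator from $C^{0,\beta}$ to $X$, by the Schauder estimates and the uniform decay at infinity. This proves the last assertion.
\end{proof}

\subsection{Fixed Points and Stars}

\begin{lemma}\label{lem:equiv}
Let $\ka\ge0$. Formulas \eqref{def} give a one-to-one correspondence between the points $P\in\OO$ with $U=\N\rho[P]$ and the regular stars with floor entropy $s_0+\mu s_1$.
\end{lemma}

\begin{proof}
Such a $P$ gives a regular star by Lemma \ref{lem:map}, because $\g\ne0$ on each $C_\tau$ and $\nabla\g(0)$ is invertible.

Conversely, a regular star has a H\"older continuous density, so $U\in X$. By \eqref{SV}, the only critical point of $V$ in $D$ is the origin, and it is a nondegenerate maximum. The ascending gradient flow of $V$ preserves $D$ and the axes, and carries every point to the origin. Hence $D$ meets each half-axis in a segment along which $V$ decreases from $a$ to $0$. The same flow shows that each planar level set of $V$ below $a$ is a single closed curve. This curve is a periodic orbit of $Y$ and meets each half-axis once. So (A1) and (A2) hold up to the equatorial radius $R$. Equation \eqref{SV} on the equator gives $V(\tau,0)=v(\tau)$, and hence (A3). Then \eqref{transport} gives \eqref{def}.
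\end{proof}

\begin{remark}\label{rem:holder}
\upshape Suppose that $s_0,s_1\in C^{1,\beta}$ and $w\in C^{2,\beta}$ with $0<\beta<\nu$. For a regular star $U\in C^{2,\beta}$, so $Y^\ell$ and $\ell^{-2}b(\ell\,\cdot)$ are bounded in $C^{1,\beta}_{loc}$ uniformly in $\ell\in(0,L]$. Hence $\ell^{-1}\tau(\ell\,\cdot)$ and $\ell^{-2}h(\ell\,\cdot)$ are bounded in $C^{1,\beta}$ on $\{\ell/4\le\tau(\ell\,\cdot)\le\ell\}$. It follows that $|\nabla s|\le C|x|^\beta$ and that $\nabla s$ is uniformly $\beta$-H\"older on the annuli $\{\ell/4\le\tau\le\ell\}$. Thus $s\in C^{1,\beta}(D_L)$. If $\beta\le q-1$, then also $\rho\in C^{1,\beta}(\R^3)$.
\end{remark}

\section{The Index of the Non-rotating Stars}\label{sec:index}

\subsection{Radius and Mass}
We need a version of the classical finite radius criterion (compare \cite{Ma}) that also applies to rotating stars.

\begin{lemma}\label{lem:radius}
Let $0<q\le3$ and $c_0>0$. Let $v\in C^1[0,R]$ be positive on $[0,R)$ with $v(0)=a$, and suppose that
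\begin{equation}\label{ineq}
c_0\,\frac{n(\xi)}{\xi^2}\le-v'(\xi)\le\frac{a^q\xi}{c_0},\qquad n(\xi):=\int_0^\xi t^2v^q\,dt .
\end{equation}
Then $R\le C(q,c_0)\,a^{(1-q)/2}$.
\end{lemma}

\begin{proof}
By scaling we take $a=1$. Let $\xi_0=\sqrt{c_0}$ and assume $R>2\xi_0$. Then $v\ge\frac12$ on $[0,\xi_0]$, so $n(\xi_0)\ge c$. For $\xi\le R/2$, integration over $[\xi,2\xi]$ and the monotonicity of $v$ give
\[
v(\xi)\ge c\,n(\xi)/\xi\ge c\,\xi^2v(\xi)^q .
\]
If $q\le1$, this bounds $\xi$, because $v\le1$. If $1<q\le3$, then on $[\xi_0,R/2]$ it gives $v\le C\xi^{-2/(q-1)}\le C/\xi$, and therefore $n\le C$. It also gives $v\ge c/\xi$ there. Hence $C\ge n(R/2)\ge c\int_{\xi_0}^{R/2}t^{2-q}\,dt$, which bounds $R$.
\end{proof}

\begin{lemma}\label{lem:mass}
Under each of (C0)--(C3) there is an interval $[a_1,a_2]\subset\A$ such that $\Q-Q_0$ has strictly opposite signs at its endpoints and no zero in $\A\setminus[a_1,a_2]$.
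\end{lemma}

\begin{proof}
This is obvious for (C0). In the other cases $\Sigma$ lies between positive constants. Let $\ell=a^{(1-q)/2}$. The function $\tilde v=v(\ell\,\cdot)/a$ solves \eqref{ODE} with central value $1$ and coefficient $\Sigma(\ell\,\cdot)$. If $\tilde M(a)$ is its mass, then
\[
\M(a)=a^{(3-q)/2}\tilde M(a).
\]
As long as it is positive, $\tilde v$ satisfies \eqref{ineq} with $c_0$ independent of $a$. In particular $\tilde M\ge c$ on $\A$. If $q\le3$, Lemma \ref{lem:radius} gives $\A=(0,\infty)$ and $\tilde M\le C$.

In case (C1), $q<3$. So $\M(a)$ tends to $0$ as $a\to0$ and to $\infty$ as $a\to\infty$.

In case (C2), $q=3$. For constant $\Sigma$ a dilation shows that the mass is $\Sigma^2M_c$. By the continuous dependence in Section \ref{sec:radial}, $\M(a)$ tends to $M_ce^{3s_0(0)/2}$ as $a\to\infty$ and to $M_ce^{3s_\infty/2}$ as $a\to0$.

In case (C3), $3<q<5$, and the solution with constant $\Sigma$ has a zero \cite[Chapter IV]{Ch}. As $a\to\infty$ we have $\Sigma(\ell\,\cdot)\to\Sigma(0)$. Hence $\A$ contains an interval $[a_1,\infty)$, and $\M(a)\to0$. On $\A\cap(0,a_1]$ we have $\M\ge ca_1^{(3-q)/2}=:M_*$. This proves the claim for $M<M_*$. Finally, a further dilation normalizes $\Sigma(0)=1$. If the oscillation of $s_0$ is small in terms of $\gamma$, continuous dependence then gives $\A=(0,\infty)$. Since $\M(a)\to\infty$ as $a\to0$, every $M>0$ is then allowed.
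\end{proof}

\subsection{Spherical Symmetry}
The density need not be a monotone or Lipschitz function of the potential, so we give the moving plane argument in full.

\begin{lemma}\label{lem:sym}
If $P=(U,a,0,0)\in\OO$ and $U=\N\rho[P]$, then $a\in\A$ and $U=U^a$.
\end{lemma}

\begin{proof}
Here $h=0$, and $U$ is constant on each $C_\tau$ and strictly decreasing in $\tau$. Outside $D$ we have $U\le U(R,0)$ by the maximum principle. So $U$ attains its maximum only at the origin, and $\rho=f(U)$ in $\R^3$. Here $f=0$ below $U(R,0)$, and $f(U(\tau,0))=v(\tau)^q/\Sigma(\tau)$. Away from $\tau=0$, the factor $1/\Sigma$ is a Lipschitz function of $U$, and $v^q$ is an increasing one. Hence for each $u_1<U(0)$ there is $C$ such that $f(u)+Cu$ is nondecreasing for $u\le u_1$.

Fix a unit vector $e$. For $\lambda>0$ let $H_\lambda=\{x\cdot e>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial H_\lambda$, and put $W_\lambda(x)=U(x^\lambda)-U(x)$. Let $I$ be the set of $\lambda>0$ with $W_\lambda\ge0$ in $H_\lambda$. It is closed in $(0,\infty)$. The function $W_\lambda$ is superharmonic in $H_\lambda\setminus D$, and vanishes on $\partial H_\lambda$ and at infinity. So if $\lambda\notin I$, then $W_\lambda$ is negative at a point of $H_\lambda\cap D$. In particular $I$ contains all large $\lambda$.

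Let $\lambda\in I$. At a zero $x\in\overline{H_\lambda}$ of $W_\lambda$ we have $U(x^\lambda)=U(x)<U(0)$. So $-\Delta W_\lambda+CW_\lambda\ge0$ in $H_\lambda$ near $x$. Also $W_\lambda(2\lambda e)>0$. The strong maximum principle and Hopf's lemma give $W_\lambda>0$ in $H_\lambda$ and $\partial_eW_\lambda>0$ on $\partial H_\lambda$. Since $D$ is compact, $W_{\lambda'}>0$ on $H_{\lambda'}\cap D$ for all $\lambda'$ near $\lambda$. Thus $I$ is open, and so $I=(0,\infty)$.

Letting $\lambda\to0$ and varying $e$, we see that $U$ is radial. Then $\tau=|x|$ and $v$ solves \eqref{ODE}.
\end{proof}

\subsection{Linearization}
Fix $a^0\in\A$. Let $P^0=(U^0,a^0,0,0)$ with $U^0=U^{a^0}$, and let $\rho^0,v^0,R^0,\Sigma^0$ be the associated quantities. We shall not need $\F$ to be differentiable on $X$. It suffices to control difference quotients in $C^1$.

Put $k=(\rho^0)'/(U^0)'$ on $(0,R^0)$ and $k=0$ beyond. Then $\xi^2k$ is integrable, but $k$ has no definite sign. For symmetric $u\in C^1(\R^3)$ and $\alpha\in\R$, define
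\[
\sigma[u,\alpha](x)=k(\xi)\big(u(x)-u(\xi,0)\big)+\frac{q\,v^0(\xi)^{q-1}}{\Sigma^0(\xi)}\Big(\alpha+\int_0^\xi\frac{u_r(r,0)}{\Sigma^0(r)}\,dr\Big)
\]
for $0<\xi<R^0$, and $\sigma[u,\alpha]=0$ elsewhere.

\begin{lemma}\label{lem:lin}
Let $P_n=(U_n,a_n,\ka_n,\mu_n)$ and $\tilde P_n=(\tilde U_n,\tilde a_n,\ka_n,\mu_n)$ be distinct and both tend to $P^0$. Suppose that
\[
U_n-\tilde U_n=\theta_n\N\big(\rho[P_n]-\rho[\tilde P_n]\big),\qquad\theta_n\to\theta\in[0,1].
\]
Let $d_n=\|U_n-\tilde U_n\|_{C^1}+|a_n-\tilde a_n|$ and $\sigma_n=(\rho[P_n]-\rho[\tilde P_n])/d_n$. Then, along a subsequence, $(U_n-\tilde U_n,a_n-\tilde a_n)/d_n$ converges in $C^1\times\R$ to some $(u,\alpha)\ne0$. Moreover $\sigma_n\to\sigma[u,\alpha]$ in $L^1$, and $u=\theta\N\sigma[u,\alpha]$.
\end{lemma}

\begin{proof}
\emph{Step 1: Differences.} Take $L$ from Lemma \ref{lem:map} at $P^0$, and fix $L'\in(R^0,L)$. For large $n$ both densities are supported in $B_{L'}$. Also, the orbit of $\tilde Y_n$ through any $x\in B_{L'}$ stays in the region where $\tau_n$ and $h_n$ are defined. We integrate along this orbit, from the positive $r$-axis to $x$. Using $Y_n\cdot\nabla\tau_n=0$ and $Y_n\cdot\nabla h_n=-\ka_nb=\tilde Y_n\cdot\nabla\tilde h_n$, we get
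\begin{equation}\label{diff}
\tau_n-\tilde\tau_n=\int\nabla\tau_n\cdot(\tilde Y_n-Y_n)\,dt,\qquad
h_n-\tilde h_n=\int\nabla h_n\cdot(\tilde Y_n-Y_n)\,dt .
\end{equation}
By \eqref{tauh}, $|\tau_n-\tilde\tau_n|\le Cd_n$ and $|h_n-\tilde h_n|\le C|\ka_n|d_n$. Furthermore,
\begin{equation}\label{diffv}
v_n(\tau)-\tilde v_n(\tau)=a_n-\tilde a_n+\int_0^\tau\frac{(U_n-\tilde U_n)_r(r,0)}{\Sigma_n(r)}\,dr .
\end{equation}
Hence $|V_n-\tilde V_n|+|S_n-\tilde S_n|\le Cd_n$ on $B_{L'}$.

\emph{Step 2: Compactness.} With $V_n^\lambda=\lambda V_n+(1-\lambda)\tilde V_n$, Step 1 gives
\[
|\sigma_n|\le C+C\int_0^1(V_n^\lambda)^{q-1}\mathbf 1_{\{V_n^\lambda>0\}}\,d\lambda\qquad\text{on }B_{L'} .
\]
Since $\nabla V=\g/S$, we have $V_n^\lambda\to v^0(|x|)$ in $C^1(\overline{B_{L'}})$. So $V_n^\lambda\ge c$ on $B_{R^0/2}$, and its radial derivative is at most $-c$ on the rest of $B_{L'}$. The integral of $|\sigma_n|$ over any radial segment of length $\ep\le1$ is therefore at most $C\ep^\nu$. It follows that, for all $y$,
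\begin{equation}\label{morrey}
\int_{B_\ep(y)}|\sigma_n|\,dx\le C\ep^{2+\nu},\qquad\int_{|\xi-R^0|<\ep}|\sigma_n|\,dx\le C\ep^\nu .
\end{equation}
Split the kernel $1/|x|$ with a smooth cutoff at distance $\ep$. By the first bound, summed over dyadic radii, the singular part contributes $O(\ep^\nu)$ to $\N\sigma_n$ in $C^1$. The smooth part gives a precompact sequence in $C^1(\R^3)$. Hence $\N\sigma_n$ is precompact in $C^1(\R^3)$, and we obtain a limit $(u,\alpha)$ of norm one.

\emph{Step 3: The limit.} We have $\nabla\tau_n\to\hat x$ locally uniformly away from the origin, by \eqref{gradtau}. Also $(\tilde Y_n-Y_n)/d_n\to(-u_z,u_r)$. For the field $Y$ of $P^0$ we compute $\hat x\cdot(-u_z,u_r)=Y\cdot\nabla u/(U^0)'(\xi)$. So \eqref{diff} gives
\[
\frac{\tau_n-\tilde\tau_n}{d_n}\to\frac{u(x)-u(\xi,0)}{(U^0)'(\xi)},\qquad\frac{h_n-\tilde h_n}{d_n}\to0 .
\]
Now $\rho[P_n]=(v_n^q/\Sigma_n)(\tau_n)\,e^{-h_n}$ inside the star, and $v_n^q/\Sigma_n\to\rho^0$ in $C^1_{loc}[0,R^0)$. Together with \eqref{diffv}, this gives $\sigma_n\to\sigma[u,\alpha]$ at every point with $\xi\ne0,R^0$. The convergence is bounded outside any shell $\{|\xi-R^0|<\ep\}$. By the second bound in \eqref{morrey} it holds in $L^1$. The equation for $u$ follows.
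\end{proof}

\begin{lemma}\label{lem:kernel}
Let $u\in C^1(\R^3)$ be symmetric.
\begin{itemize}
\item[(i)] If $u=\theta\N\sigma[u,0]$ with $\theta\in[0,1]$, then $u=0$.
\item[(ii)] $\M$ is differentiable at $a^0$. If $u=\N\sigma[u,\alpha]$, then $\int\sigma[u,\alpha]\,dx=\alpha\M'(a^0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\sigma[u,0]-ku$ is radial. Let $y(\xi)$ be the coefficient of $u$ on the zonal harmonic of even degree $j\ge2$. Then $y\in C^1[0,\infty)$, $y(0)=0$, $y$ is a multiple of $\xi^{-j-1}$ for $\xi>R^0$, and
\begin{equation}\label{mode}
(\xi^2y')'=\big(j(j+1)-4\pi\theta k\xi^2\big)y .
\end{equation}
The positive function $f=-(U^0)'$ satisfies $f'+2f/\xi=4\pi\rho^0$. Since $\rho^0$ is absolutely continuous, $(\xi^2f')'=(2-4\pi k\xi^2)f$. This gives Picone's identity
\[
\xi^2y'^2+(2-4\pi k\xi^2)y^2=\xi^2f^2\big((y/f)'\big)^2+\big(\xi^2y^2f'/f\big)' .
\]
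The function $\xi^2y^2f'/f$ tends to zero at $0$ and at $\infty$. So $4\pi\int k\xi^2y^2\le\int(\xi^2y'^2+2y^2)$, with integrals over $(0,\infty)$. Multiplying \eqref{mode} by $y$, we obtain
\[
\int\big(\xi^2y'^2+j(j+1)y^2\big)=4\pi\theta\int k\xi^2y^2\le\int\big(\xi^2y'^2+2y^2\big).
\]
Hence $y=0$. Odd degrees are absent by symmetry, so $u$ is radial.

The term with $k$ now drops out of $\sigma[u,0]$, and $\xi^2u'=-4\pi\theta\int_0^\xi t^2\sigma[u,0]\,dt$. Therefore
\[
|u'(\xi)|\le C\int_0^\xi v^0(t)^{q-1}\sup_{[0,t]}|u'|\,dt,\qquad \xi\le R^0 .
\]
As $(v^0)^{q-1}$ is integrable, Gronwall's inequality gives $u'=0$ on $[0,R^0]$. Thus $\sigma[u,0]=0$ and $u=0$.

(ii) By (i), a solution $(u,\alpha)$ of $u=\N\sigma[u,\alpha]$ is determined by $\alpha$. So $\alpha^{-1}\int\sigma[u,\alpha]\,dx$ has the same value for all nonzero solutions. Apply Lemma \ref{lem:lin} with $P_n=(U^{a_n},a_n,0,0)$, $\tilde P_n=P^0$ and $\theta_n=1$. It shows that every sequence of difference quotients of $\M$ at $a^0$ has a subsequence converging to this value.
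\end{proof}

\subsection{The Index and Local Uniqueness}
We use the Leray--Schauder fixed point index \cite[\S12]{GD}. It is defined for a continuous, locally compact map on an open subset of a Banach space, provided the fixed point set is compact. It vanishes when there is no fixed point, and is unchanged when the domain is shrunk around the fixed point set. For a map $H$ into a finite-dimensional subspace, it is the Brouwer degree of $I-H$ in that subspace. It is constant along a continuous, locally compact homotopy defined on a relatively open subset of the product of the space with a compact interval, provided the total fixed point set is compact.

\begin{lemma}\label{lem:index}
Suppose that $\Q-Q_0$ has strictly opposite signs at the endpoints of $[a_1,a_2]\subset\A$. For small $\ep>0$, the map $\F(\cdot,\cdot,0,0)$ has index $\pm1$ on
\[
\mathcal U=\{(U,a):\ a_1<a<a_2,\ \|U-U^a\|_X<\ep\}.
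\]
\end{lemma}

\begin{proof}
For small $\ep$ we have $\mathcal U\times\{(0,0)\}\subset\OO$. For $\theta\in[0,1]$ let
\[
H_\theta(U,a)=\theta\F(U,a,0,0)+(1-\theta)\big(U^a,\ a-\Q(a)+Q_0\big).
\]
A fixed point of $H_\theta$ satisfies $U-U^a=\theta\N(\rho[U,a,0,0]-\rho[U^a,a,0,0])$. We claim that $U=U^a$ if $\ep$ is small. Otherwise there are fixed points with $0<\|U_n-U^{a_n}\|_X\to0$, $a_n\to a^0\in[a_1,a_2]$ and $\theta_n\to\theta$. Lemma \ref{lem:lin} then gives $u\ne0$ with $u=\theta\N\sigma[u,0]$, contrary to Lemma \ref{lem:kernel}.

So for every $\theta$ the fixed points in $\mathcal U$ form the same compact set, given by $U=U^a$ and $\Q(a)=Q_0$. Hence $H_1$ and $H_0$ have the same index. The map $H_0$ is defined on all of $X\times(a_1,a_2)$ and has no other fixed points there. On that set we deform its first component linearly to $0$. The index is therefore the Brouwer degree of $\Q-Q_0$ on $(a_1,a_2)$, which is $\pm1$.
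\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Here $Q_0=\Q(a^0)$ and $\Q'(a^0)\ne0$. Suppose that two sequences of fixed points $P_n\ne\tilde P_n$, with the same $(\ka_n,\mu_n)$, tend to $P^0$. Lemma \ref{lem:lin} gives $(u,\alpha)\ne0$ with $u=\N\sigma[u,\alpha]$. Since $Q(P_n)=Q(\tilde P_n)$, we have $\alpha\Q'(a^0)=0$; for the mass constraint this uses Lemma \ref{lem:kernel}(ii). So $\alpha=0$ and then $u=0$, a contradiction.

Hence there is a closed ball $\mathcal B$ about $(U^0,a^0)$ that contains at most one fixed point for each small $(\ka,\mu)$. We take it so small that $\F$ has precompact range on $\mathcal B$ for these parameters. Lemma \ref{lem:index}, applied to a short interval about $a^0$, shows that the index on the interior of $\mathcal B$ is $\pm1$ when $\ka=\mu=0$. By compactness there is no fixed point on $\partial\mathcal B$ for small $(\ka,\mu)$. So there is one in the interior. Compactness and uniqueness give its continuity, and Lemma \ref{lem:equiv} completes the proof.
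\end{proof}

\section{Global Continuation}\label{sec:global}
In this section $\mu=0$.

\subsection{A Noncompact Component}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(i)]
Let $\Z_0=\Z\cap\{\ka=0\}$. By Lemmas \ref{lem:mass} and \ref{lem:sym}, it consists of the points $(U^a,a,0,0)$ with $a\in[a_1,a_2]$ and $\Q(a)=Q_0$. It is compact and nonempty, and its total index is $\pm1$ by Lemma \ref{lem:index}.

The space $\Z$ is locally compact because $\F$ is. In a locally compact Hausdorff space, every compact component has a compact open neighborhood. Suppose that all components meeting $\Z_0$ are compact. Finitely many such neighborhoods cover $\Z_0$, and their union $\Z'$ is compact and open in $\Z$. Choose an open set $\mathcal W\subset\OO$ with $\mathcal W\cap\Z=\Z'$. The index of $\F(\cdot,\cdot,\ka,0)$ on the corresponding slice of $\mathcal W$ is independent of $\ka\ge0$. It is $\pm1$ at $\ka=0$ and $0$ for large $\ka$, which is absurd.

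So some component $\K$ meeting $\Z_0$ is not compact. Being closed in $\Z$, it is not contained in $\Z_0$.
\end{proof}

\subsection{Compactness}
The bounds \eqref{bounds} do not directly control the entropy, the second derivatives of $U$, or the length of the isobars. We recover these from the fact that $\g$ is normal to the isobars and has bounded divergence.

\begin{proof}[Proof of Theorem \ref{thm:fixed}(ii)]
Let $P\in\Z$ satisfy \eqref{bounds}. All constants below depend only on $\Lambda$ and the data.

\emph{Step 1: The entropy is bounded.} On $B_\Lambda\subset\R^3$, both $\g$ and $\nabla\cdot\g=-4\pi\rho+\ka(2w+r\partial_rw)$ are bounded. On the surface $\partial D_\tau$, the field $\g=S\nabla V$ points along the inward normal. Apply the divergence theorem to $\g/|x|$, which is bounded near the origin:
\[
\frac{\operatorname{Area}(\partial D_\tau)}\Lambda\le\int_{\partial D_\tau}\frac{|\g|}{|x|}\le\int_{B_\Lambda}\Big(\frac{|\nabla\cdot\g|}{|x|}+\frac{|\g|}{|x|^2}\Big)dx\le C .
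\]
The orbit $C_\tau$ is traversed with speed $|\g|$, and $|b|\le C|r||x|$. Integrating with respect to arclength, we get
\[
|h|\le\ka\int_{C_\tau}\frac{|b|}{|\g|}\le C\int_{C_\tau}|r|\le C\operatorname{Area}(\partial D_\tau)\le C .
\]
Thus $c\le S\le C$ and $|\nabla V|\le C$ on $D$. The bound on $\rho(0)$ gives $a\le C$. Also $a\ge c$, because either $a$ is fixed or $M\le Ca^q$. Hence $D$ contains a fixed ball $\overline{B_{\ell_0}}$.

\emph{Step 2: A scale-invariant modulus of continuity.} We claim that
\begin{equation}\label{LL}
|\g(x)-\g(y)|\le C|x-y|\log\frac{4\ell}{|x-y|}\qquad\text{for }x,y\in\overline{B_\ell},\quad 0<\ell\le\Lambda .
\end{equation}
Write $U=U_1+U_2$ with $U_1=\N(\rho\mathbf 1_{B_{2\ell}})$. For $\nabla U_1$, \eqref{LL} is the standard log-Lipschitz estimate for the potential of a bounded function, rescaled from $\ell=1$. Also $|\nabla U_1|\le C\ell$. The centrifugal term is Lipschitz. So it suffices to bound $\nabla^2U_2$ on $\overline{B_\ell}$, which is immediate if $\ell\ge\ell_0$.

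Let $\ell<\ell_0$. On $\overline{B_\ell}$ we have $|\nabla^3U_2|\le C\int_{|y|>2\ell}|y|^{-4}dy\le C/\ell$. Since $U_2$ is symmetric and harmonic in $B_{2\ell}$, we have $\nabla U_2(0)=0$ and $\nabla^2U_2(0)=\operatorname{diag}(\eta,\eta,-2\eta)$ for some $\eta$. Therefore
\[
U_r(\ell,0)=\eta\ell+O(\ell),\qquad U_z(0,\ell)=-2\eta\ell+O(\ell).
\]
Both points lie in $D$, where $V$ decreases along the axes. So $U_r(\ell,0)\le g^r(\ell,0)<0$ and $U_z(0,\ell)=g^z(0,\ell)<0$. These two signs give $|\eta|\le C$, and \eqref{LL} follows. As $g^r$ is odd in $r$ and $g^z$ is odd in $z$, we deduce that on $\overline{B_\ell}$
\begin{equation}\label{comp}
|\g|\le C|x|,\qquad|g^r|\le C|r|\log\frac{4\ell}{|r|},\qquad|g^z|\le C|z|\log\frac{4\ell}{|z|} .
\end{equation}

\emph{Step 3: The periods are bounded.} Now $c|x|\le|\nabla V|\le C|x|$ on $D$. Integration along rays in $B_{\ell_0}$, together with $a\le C$, gives $a-V\le C|x|^2$ on $D$. Integration along the gradient line of $V$ from $x$ to the origin gives $a-V\ge c|x|^2$. Hence $c\tau\le|x|\le C\tau$ on $C_\tau$, and $|\nabla\tau|\le C$ by \eqref{gradtau}.

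The planar divergence of $\g$ is $\nabla\cdot\g-g^r/r$. We use the planar divergence theorem and \eqref{comp} with $\ell=\max_{C_\tau}|x|$:
\[
c\tau^2T(\tau)\le\int_0^{4T}|\g|^2dt=\int_{C_\tau}|\g|\le C\iint_{r^2+z^2\le\ell^2}\log\frac{4\ell}{|r|}\,dr\,dz\le C\tau^2 .
\]
So $T\le C$.

\emph{Step 4: The density is H\"older continuous.} We first show that $|h|\le C|z|$. Fix a small $\ep>0$. On the part of $C_\tau$ where $|z|\le\ep\tau$, \eqref{comp} gives $|g^z|\le\frac12|\g|$, so that $|\dot z|=|g^r|\ge c\tau$. From such a point the orbit reaches the $r$-axis, forward or backward, in a time at most $C|z|/\tau$. Since $h=0$ on that axis and $|b|\le C\tau^2$, we get $|h|\le C|z|$. On the rest of $C_\tau$ we have $|h|\le CT\tau^2\le C|z|$.

Now let $x,y\in D\setminus\{0\}$. Flow both points backward until $x$ reaches the $r$-axis. This takes a bounded time, and both orbits stay in $D$. By \eqref{LL}, their distance $d$ satisfies $|\dot d|\le Cd\log(4\Lambda/d)$. So $d\le C|x-y|^\beta$ throughout, for a fixed $\beta\in(0,1)$. If $y'$ is the final position of $y$, then \eqref{def} gives
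\[
|h(x)-h(y)|\le C|x-y|^\beta+|h(y')|\le C|x-y|^\beta .
\]
Finally, $\rho=\big(V\Sigma(\tau)^{-1/q}\big)^qe^{-h}$ on $D$. The function in parentheses, extended by zero, is uniformly Lipschitz on $\R^3$. Hence $\rho$ is bounded in $C^{0,\min(\beta,\nu)}(\R^3)$.

\emph{Step 5: The limit lies in $\OO$.} Let $P_n\in\Z$ satisfy \eqref{bounds}. By Steps 1 and 4, a subsequence converges to some $P\in X\times(0,\infty)\times\R^2$, and $R_n\to R\ge\ell_0$. Conditions (A1) and (A3) pass to the limit because $|\g_n|\ge|x|/\Lambda$. For $0<\tau\le R$, consider the orbits $\phi_n(\cdot,\tau R_n/R)$. They cross the first quadrant in bounded time and stay at distance at least $c\tau$ from the origin. So the limit orbit $\phi(\cdot,\tau)$ runs in the closed quadrant from $(\tau,0)$ to the positive $z$-axis. It cannot touch an axis in between, since it would cross it transversally. Thus (A2) holds and $P\in\OO$. By the continuity of $\F$, we have $P\in\Z$.
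\end{proof}

\subsection{Loss of Effective Gravity}

\begin{proof}[Proof of Theorem \ref{thm:Gamma}]
We first check that $\Gamma$ is continuous on $\Z$. Write $x=\tau\psi(t,\tau)$ as in Lemma \ref{lem:map}. Since $U\in C^2$, both $\hat x\cdot\g/|x|$ and $F(|x|)/|x|$ extend to $\tau=0$ as continuous functions of $(P,t,\tau)$. The second is positive, because Gauss's theorem gives
\begin{equation}\label{gauss}
F(\xi)\ge m(\xi)/\xi^2 .
\end{equation}
So $\Gamma$ is the minimum of a continuous function over the compact set $0\le\tau\le R$, $0\le t\le T(\tau)$, which varies continuously with $P$.

Since $\K$ is connected and contains a star with $\Gamma=1$, it suffices to show that $\inf_\K\Gamma\le0$. Suppose instead that $\Gamma\ge\delta>0$ on $\K$. We shall derive \eqref{bounds} with a single $\Lambda$. This makes $\K$ compact, contrary to Theorem \ref{thm:fixed}. Constants now depend only on $\delta$ and the data.

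\emph{Step 1: The shape of the isobars.} Write $(r,z)=\xi(\cos\vartheta,\sin\vartheta)$. Along an orbit in the first quadrant,
\[
\xi\dot\vartheta=-\hat x\cdot\g\ge\delta F(\xi),\qquad
\dot\xi=U_z\cos\vartheta-U_r\sin\vartheta-\ka wr\sin\vartheta .
\]
Thus $d\log\xi/d\vartheta\le1/\delta$. For $\xi\le R$, the inequality $g^r(\xi,0)<0$ and the lower bound on $w$ give
\begin{equation}\label{kappa}
\ka\xi\le CF(\xi).
\end{equation}
Hence $d\log\xi/d\vartheta\ge-C$ wherever $\xi\le R$. The orbit starts at $\xi=\tau\le R$, so there is $C_1\ge1$ with
\[
\tau/C_1\le|x|\le C_1\tau\ \text{ on }C_\tau,\qquad \overline{B_{R/C_1}}\subset D\subset\overline{B_{C_1R}} .
\]

\emph{Step 2: The entropy.} Averaging $-\hat x\cdot\g\ge\delta F$ over a sphere contained in $D$ gives
\begin{equation}\label{avg}
\delta F(\xi)+c\ka\xi\le m(\xi)/\xi^2,\qquad\xi\le R/C_1 .
\end{equation}
In particular $\ka R^3\le Cm(R/C_1)$. With \eqref{gauss}, this extends \eqref{kappa} to all $\xi\le C_1R$. So $\ka\le C\dot\vartheta$ throughout $D$, and $\ka T\le C$. Since $b$ and $s_0$ are bounded, $|h|\le C$ and $c\le S\le C$.

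\emph{Step 3: The size of the star.} We verify \eqref{ineq} for $v$. On $B_{R/C_1}$ we have $\rho(x)\ge c\,v(C_1|x|)^q$. So for $\tau\le R$ we get $m(\tau)\ge m(\tau/C_1)\ge c\,n(\tau)$, and
\[
-v'(\tau)=-g^r(\tau,0)/\Sigma(\tau)\ge cF(\tau)\ge c\,n(\tau)/\tau^2 .
\]
In the other direction, $\rho\le Ca^q$ and $-v'(\tau)\le CF(\tau)\le Ca^q\tau$. The last inequality follows from \eqref{avg} if $\tau\le R/C_1$, and from $|\nabla U|\le Ca^qR$ otherwise.

Lemma \ref{lem:radius} now gives $R\le Ca^{(1-q)/2}$. Therefore
\[
M\le Ca^qR^3\le Ca^{(3-q)/2}.
\]
On the other hand, $-g^r\le-U_r$ on the equator, so
\[
a=\int_0^R\frac{-g^r(r,0)}{\Sigma(r)}\,dr\le CU(0)\le CM^{2/3}(\max\rho)^{1/3}\le Ca^{q/3}.
\]
Since $q<3$, these inequalities confine $a$, and then $R$, between positive constants. So $\rho$ and $D$ are bounded. So is $\ka$, because $\ka R^3\le CM$.

Finally, $-v'\le C\tau$ shows that $v\ge a/2$ on a fixed interval. Hence $m(\xi)\ge c\xi^3$ for $\xi\le C_1R$. By \eqref{gauss}, $|\g(x)|\ge\delta F(|x|)\ge c|x|$ on $D$. This establishes \eqref{bounds} and completes the proof.
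\end{proof}

\end{document}
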